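\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,bm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\wL}{\bm{\omega}_{\rm L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Parallel axis theorem for electron wavefunctions\\ in arbitrary fields, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron vortex aligned with a uniform magnetic field carries separate cyclotron, canonical and diamagnetic angular momenta. We extend this decomposition to arbitrary smooth electromagnetic fields and find, without paraxial or semiclassical approximations, all the fields that conserve the canonical part. The magnetic field must be uniform, the vortex axis must precess at the Larmor frequency, and the electric potential must belong to an explicit family. We then solve the coupled motion in a weak field gradient, in closed form and with a controlled error. However weak the gradient, it eventually changes the canonical angular momentum by many units of $\hbar$. For a Dirac wavepacket the separation fails even in a uniform field, where exactly half of the cyclotron angular momentum ends up in the canonical part.
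\end{abstract}

\section{Introduction}

A spinning body thrown in a uniform gravitational field performs two independent motions: its centre of mass follows a parabola, and its angular momentum about that centre stays constant. If the field varies across the body, tidal torques couple the two. The same question of independence arises for a charged wavepacket steered by magnetic fields, as in an electron microscope, an accelerator or a trap.

The internal rotation of a free electron can be prepared in a quantized state. Such electron vortices \cite{Bliokh2007,Uchida2010,Verbeeck2010} have a phase that winds $\ell$ times around an axis, and a canonical orbital angular momentum $\ell\hbar$. Their use as probes \cite{Bliokh2017} relies on this angular momentum reaching the target intact. Symmetry guarantees that it does when the vortex travels along the axis of a round lens \cite{Melkani2021,Karlovets2021}, but not when it leaves that axis.

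Greenshields, Franke-Arnold and Stamps \cite{Greenshields2015} treated a vortex which is aligned with a uniform magnetic field and follows a cyclotron orbit. They found that a parallel axis theorem divides its angular momentum into cyclotron, canonical and diamagnetic \cite{Greenshields2014} parts, with the canonical part unaffected by the orbit. They asked how these parts couple when the field is tilted or non-uniform. Huang \emph{et al.}\ \cite{Huang2026} have since proved that the canonical part is also conserved off axis in round lenses, within the paraxial and near-axis approximations. Their three-dimensional simulations show small residual changes. In transverse fields the vortex turns \cite{Gallatin2012}, but it also deforms and its angular momentum spectrum broadens \cite{Lin2026,Karlovets2026}. General fields have been treated by expanding the Hamiltonian to second order about a classical trajectory \cite{Liu2026}. These studies concern particular fields or approximate dynamics. To our knowledge, the fields in which the separation is exact have not been determined.

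In this paper we determine them. We first write the parallel axis theorem for any wavefunction in any field, and then derive necessary and sufficient conditions for its canonical term to be conserved. The configuration of \cite{Greenshields2015} turns out to be the only purely magnetostatic solution, while a suitable electric quadrupole allows a vortex at any angle to the field. We go on to calculate the exchange between the three angular momenta in a weak field gradient, up to times at which the exchange is large and a second-order expansion about the trajectory fails. Lastly, we obtain the exact long-time exchange for a relativistic electron.

\section{Model}

We take an electron of mass $m$ and charge $e=-|e|$, moving in three dimensions with the Hamiltonian
\begin{equation}
H=\frac{\bm\pi^2}{2m}+e\Phi,\qquad \bm\pi=-\ii\hbar\nabla-e\bm A .
\end{equation}
Spin is left out until section~\ref{sec:dirac}. The potentials are smooth functions of position and time whose derivatives grow at most polynomially, and no condition is placed on the sources of the fields $\bm E$ and $\bm B$. Wavefunctions are normalized Schwartz functions, that is, smooth and rapidly decreasing. In sections~\ref{sec:pat} and~\ref{sec:converse} we assume that they evolve smoothly within this class.

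The centre of mass is $\bm R=\langle\bm r\rangle$, its velocity is $\bm V=\dot{\bm R}=\langle\bm\pi\rangle/m$, and we write $\bm r'=\bm r-\bm R$. In a uniform field the diamagnetic current is a rigid rotation about $\bm R$ at the Larmor angular velocity $\wL=-e\bm B/(2m)$. In a general field we replace it by the velocity field
\begin{equation}
\bm u=\bm\Omega\times\bm r',\qquad
\bm\Omega(\bm r')=-\frac em\int_0^1 s\,\bm B(\bm R+s\bm r')\,\dd s .
\label{u}
\end{equation}
As shown in appendix~\ref{app:frame}, this satisfies
\begin{equation}
m\bm u=e\nabla\chi-e\bm A,\qquad \chi=\bm r'\cdot\int_0^1\bm A(\bm R+s\bm r')\,\dd s ,
\label{chi}
\end{equation}
so the components of $\bm\pi-m\bm u$ commute, as those of a canonical momentum should. No other velocity field that is tangent to the spheres about $\bm R$ has this property. Two such fields would differ by a gradient with no radial component, and such a gradient vanishes. Equation \eqref{chi} is the familiar multipolar, or Fock--Schwinger, gauge \cite{Power1959}. It has been used for magnetic coherent states \cite{Mantoiu2009} and, centred on a classical trajectory, for vortex packets \cite{Liu2026}. Here its origin is the exact centre of mass.

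We define the internal wavefunction $f$ by
\begin{equation}
\Psi(\bm r)=\exp\left[\frac{\ii}{\hbar}\left(\bm P\cdot\bm r'+e\chi\right)\right]f(\bm r'),\qquad \bm P=m(\bm V-\langle\bm u\rangle).
\label{f}
\end{equation}
A change of gauge alters $f$ only by a constant phase. With $\bm p'=-\ii\hbar\nabla'$, the kinetic momentum acts on $f$ as
\begin{equation}
\bm\pi=m\bm V+\bm p'+m(\bm u-\langle\bm u\rangle).
\label{pi}
\end{equation}
Thus $\langle\bm r'\rangle=\langle\bm p'\rangle=0$. Subject to these constraints, $\bm R$, $\bm V$ and $f$ can be chosen independently.

The operator $\bm\Lambda=\bm r'\times\bm p'$ generates rotations of $f$, so in any field its components have eigenvalues in $\hbar\mathbb Z$. We call a state a \emph{vortex} of charge $\ell$ about the unit vector $\bm n$ if
\begin{equation}
\bm n\cdot\bm\Lambda f=\ell\hbar f .
\label{vortex}
\end{equation}
This is a stronger requirement than the presence of a phase singularity. By a \emph{kick} we mean multiplication of $\Psi$ by $\exp(\ii m\Delta\bm V\cdot\bm r/\hbar)$, which adds $\Delta\bm V$ to $\bm V$ and leaves $\bm R$ and $f$ unchanged, up to a constant phase. The basic states of \cite{Greenshields2015} are kicked vortices in this sense.

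\section{Parallel axis theorem in an arbitrary field}
\label{sec:pat}

We begin with the kinetic angular momentum $\bm r\times\bm\pi$. Its mean can always be divided into extrinsic and intrinsic parts \cite{Bliokh2017}, since $\bm r'$ and $\bm\pi-m\bm V$ both average to zero. Using \eqref{pi} to divide the intrinsic part once more gives
\begin{equation}
\langle\bm r\times\bm\pi\rangle=\bm L^{\rm cyclo}+\bm L^{\rm can}+\bm L^{\rm dia},
\label{pat}
\end{equation}
where
\begin{equation}
\bm L^{\rm cyclo}=\bm R\times\langle\bm\pi\rangle,\qquad
\bm L^{\rm can}=\langle\bm\Lambda\rangle,\qquad
\bm L^{\rm dia}=m\langle\bm r'\times(\bm\Omega\times\bm r')\rangle .
\label{parts}
\end{equation}
Each term is gauge invariant, and only the first depends on the origin. In a uniform field, $\bm L^{\rm dia}$ is the inertia tensor about the centre of mass applied to $\wL$. For an aligned vortex, the component of \eqref{pat} along the field is then the theorem of \cite{Greenshields2015}.

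Whether the terms are independent is a question about the dynamics of $f$. In appendix~\ref{app:frame} we show that, up to an overall phase, $\ii\hbar\,\partial_tf=H'f$ with
\begin{align}
H'&=\frac{[\bm p'+m(\bm u-\langle\bm u\rangle)]^2}{2m}+W,\label{Hprime}\\
W&=\dot{\bm P}\cdot\bm r'-e\,\bm r'\cdot\int_0^1(\bm E+\bm V\times\bm B)(\bm R+s\bm r')\,\dd s .\label{W}
\end{align}
No expansion in the size of the packet has been made. The velocity of the centre of mass enters through the motional electric field $\bm V\times\bm B$, which acts as a tidal field wherever $\bm B$ varies.

The torque about an axis $\bm n(t)$ is the operator
\begin{equation}
T=\dot{\bm n}\cdot\bm\Lambda+\frac{\ii}{\hbar}[H',\bm n\cdot\bm\Lambda],\qquad
\frac{\dd}{\dd t}\left(\bm n\cdot\bm L^{\rm can}\right)=\langle T\rangle .
\label{torque}
\end{equation}
Suppose that the electron starts as a vortex, and put $\xi=(\bm n\cdot\bm\Lambda-\ell\hbar)f$. Then $\xi(0)=0$ and $\partial_t\xi=H'\xi/(\ii\hbar)+Tf$. Since $H'$ is Hermitian, $\|\xi\|$ grows no faster than $\|Tf\|$. Also $\|\xi\|^2=\hbar^2\sum_j(j-\ell)^2\mathcal P_j$, where $\mathcal P_j$ is the probability of the eigenvalue $j\hbar$. For integers $j\ne\ell$ we have $1\le|j-\ell|\le(j-\ell)^2$, and therefore
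\begin{equation}
\max\left\{1-\mathcal P_\ell,\ \left|\frac{\bm n\cdot\bm L^{\rm can}}{\hbar}-\ell\right|\right\}
\le\left(\frac1\hbar\int_0^t\|Tf\|\,\dd t'\right)^2 .
\label{bound}
\end{equation}
In any field, then, the mean angular momentum of a vortex responds only at second order to a small accumulated torque.

\section{Converse of the parallel axis theorem}
\label{sec:converse}

We will now find the fields in which a vortex is preserved exactly. We use cylindrical coordinates $(\rho,\phi,z)$ for $\bm r'$, with the $z$ axis along $\bm n$, and call a function \emph{round} if it is independent of $\phi$. Two observations are needed.

The first concerns a vortex $f$ which has $\ell\neq0$ and is non-zero on a dense set, such as a Laguerre--Gaussian packet. If $\bm\kappa$ is a real vector and $Q$ a smooth real function, then
\begin{equation}
(\bm n\cdot\bm\Lambda-\ell\hbar)(\bm\kappa\cdot\bm\Lambda+Q)f=0
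\quad\Longrightarrow\quad \bm\kappa\times\bm n=0\ \text{ and $Q$ is round.}
\label{obs1}
\end{equation}
To see this, note that the hypothesis makes $f^*(\bm\kappa\cdot\bm\Lambda+Q)f$ round. Its imaginary part is $-\frac\hbar2(\bm\kappa\times\bm r')\cdot\nabla'|f|^2$. As $|f|^2$ is round, this expression contains only the harmonics $\ee^{\pm\ii\phi}$, and so it must vanish. If $\bm\kappa\times\bm n\neq0$, the density is invariant under rotations about two different axes through $\bm r'=0$, and is spherically symmetric. But it vanishes on the $z$ axis because $\ell\ne0$, so it would vanish everywhere. Hence $\bm\kappa\times\bm n=0$. It follows that $Q|f|^2$ is round, and by continuity so is $Q$.

The second concerns a smooth divergence-free field $\bm b$ and the associated vector
\begin{equation}
\bm F(\bm r')=\bm r'\times\int_0^1\bm b(s\bm r')\,\dd s .
\label{F}
\end{equation}
For these we have
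\begin{equation}
F_x,\ F_y,\ F_z\ \text{all round}\quad\Longrightarrow\quad\bm b=0 .
\label{obs2}
\end{equation}
Indeed, $0=\bm r'\cdot\bm F=\rho F_x\cos\phi+\rho F_y\sin\phi+zF_z$ for every $\phi$, so $\bm F=0$. Rescaling $\bm r'$ gives $\bm r'\times\int_0^\lambda\bm b(s\bm r')\,\dd s=0$ for all $\lambda>0$, and differentiation with respect to $\lambda$ shows that $\bm b$ is radial. A radial field without divergence varies as $1/r'^2$ along each ray. It can be finite at the origin only if it is zero.

Now let such a vortex be prepared at time $t_0$, and suppose that it remains a vortex about an axis which turns with some angular velocity $\bm\omega$, so that $\dot{\bm n}=\bm\omega\times\bm n$. Differentiating \eqref{vortex} and using $[\bm\omega\cdot\bm\Lambda,\bm n\cdot\bm\Lambda]=\ii\hbar\,\dot{\bm n}\cdot\bm\Lambda$, we obtain
\begin{equation}
(\bm n\cdot\bm\Lambda-\ell\hbar)(H'-\bm\omega\cdot\bm\Lambda)f=0 .
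\label{survive}
\end{equation}
Suppose that the same holds for a kicked copy of the state, whose axis may turn with a different angular velocity. At $t_0$ the two states share $f$, $\bm R$ and $\bm u$. By \eqref{W}, their Hamiltonians differ by the real function
\begin{equation}
\Delta W=e\,\Delta\bm V\cdot\bm F+(\text{a term linear in }\bm r'),
\label{DW}
\end{equation}
where $\bm F$ is given by \eqref{F} with $\bm b=\bm B(\bm R+\bm r')-\bm B(\bm R)$. Subtracting the two versions of \eqref{survive} and applying \eqref{obs1} shows that $\Delta W$ is round. Its linear Taylor term is then round as well, and since $\bm F=O(r'^2)$, so is $\Delta\bm V\cdot\bm F$. If this holds for three linearly independent kicks, \eqref{obs2} gives $\bm b=0$. Thus \emph{if one such vortex and three independently kicked copies of it remain vortices, even just to first order in $t-t_0$, the magnetic field at $t_0$ is uniform throughout space.}

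We next consider a field which is uniform at all times, and choose $\bm A=\bm B(t)\times\bm r/2$. Apart from a function of time, \eqref{Hprime} becomes
\begin{align}
H'&=\frac{\bm p'^2}{2m}+\wL\cdot\bm\Lambda+U(\bm R+\bm r')-\bm r'\cdot\langle\nabla U\rangle,\label{Huni}\\
U(\bm r)&=e\Phi(\bm r)+\frac m2|\wL\times\bm r|^2 .\label{U}
\end{align}
All the terms linear in $\bm r'$ have been collected here, and their coefficient is fixed by $\dd\langle\bm p'\rangle/\dd t=0$. Applying \eqref{obs1} to \eqref{survive}, with $\bm\kappa=\wL-\bm\omega$, gives
\begin{equation}
\dot{\bm n}=\wL\times\bm n,
\label{larmor}
\end{equation}
and shows that the potential in \eqref{Huni} is round. The second derivatives of $U$ at $\bm R$ therefore satisfy
\begin{equation}
U_{xy}=U_{xz}=U_{yz}=0,\qquad U_{xx}=U_{yy}.
\label{hessian}
\end{equation}
If this is true at every point, $U$ is a sum of functions of $x$, $y$ and $z$ separately, and $U_{xx}(x)=U_{yy}(y)$ is a constant. Consequently
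\begin{equation}
e\Phi=\frac{k(t)}2|\bm n\times\bm r|^2+\bm g(t)\cdot\bm r+h(\bm n\cdot\bm r,t)-\frac m2|\wL\times\bm r|^2
\label{family}
\end{equation}
for some $k$, $\bm g$ and $h$. Conversely, with \eqref{family} the potential in \eqref{Huni} is $k\rho^2/2$ plus a function of $z$ and $t$. Together with \eqref{larmor} this gives $T=0$, whatever the state.

The same conditions follow if we ask only that the mean $\bm n\cdot\bm L^{\rm can}$ be conserved, but ask it of every state. A potential $W$ contributes $-\partial_\phi W$ to the torque, and linear terms have zero mean. Comparing a state with a kicked copy, \eqref{DW} therefore gives $\langle\partial_\phi(\Delta\bm V\cdot\bm F)\rangle=0$. By taking $f$ real, even and concentrated near two opposite points, we see that the even part of $\Delta\bm V\cdot\bm F$ is round. So is its quadratic Taylor term, and \eqref{obs2} applied to $\bm b=(\bm r'\cdot\nabla)\bm B(\bm R)$ shows that the gradient of $\bm B$ vanishes at every $\bm R$. Equation \eqref{Huni} now gives
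\begin{equation}
0=\langle T\rangle=(\dot{\bm n}-\wL\times\bm n)\cdot\bm L^{\rm can}-\langle\partial_\phi U(\bm R+\bm r')\rangle .
\end{equation}
The same real functions have $\bm L^{\rm can}=0$, and yield \eqref{hessian} and hence \eqref{family}. The last term then vanishes for all states, which leaves \eqref{larmor}.

We have arrived at our main result. \emph{For given fields and a smooth axis $\bm n(t)$, the following statements are equivalent.}
\begin{enumerate}
\item[(i)] \emph{From every point and at every time, some vortex with $\ell\ne0$, non-zero on a dense set, remains a vortex about $\bm n(t)$, as do three copies of it with linearly independent kicks.}
\item[(ii)] \emph{The mean $\bm n\cdot\bm L^{\rm can}$ is conserved for every state.}
\item[(iii)] \emph{The whole probability distribution of $\bm n\cdot\bm\Lambda$ is conserved for every state.}
\item[(iv)] \emph{The magnetic field is uniform in space, the axis obeys \eqref{larmor}, and in the symmetric gauge the electric potential has the form \eqref{family}.}
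\end{enumerate}
We showed that (i) and (ii) each imply (iv), and that (iv) gives $T=0$, which implies (iii). Both (i) and (ii) follow at once from (iii).

In a purely magnetostatic field, (iv) requires $|\wL\times\bm r|^2$ to be round, so that $\bm B\times\bm n=0$. The aligned uniform field of \cite{Greenshields2015} is therefore the only non-zero magnetostatic field in which the rotations separate exactly. In particular, no choice of lens profile can remove all residual changes of the kind seen in \cite{Huang2026}. The paraxial model is more permissive, because there $z$ plays the part of time. The proof applies in the plane, with a fixed axis and two kicks, and gives $B=B(t)$ and $U=k(t)\rho^2/2+\bm g(t)\cdot\bm r$ up to a function of time. Hence the paraxial Hamiltonians of \cite{Huang2026}, supplemented by round electrostatic focusing and uniform deflecting forces, exhaust the possibilities in that model.

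With an electric field there are solutions in which the axis moves. The quadrupole potential
\begin{equation}
e\Phi=\frac m2\left[(\wL\cdot\bm r)^2-\frac13\omega_{\rm L}^2r^2\right]
\label{penning}
\end{equation}
satisfies Laplace's equation and gives $U=m\omega_{\rm L}^2r^2/3$, so it has the form \eqref{family} for every $\bm n$. For constant $\bm B$ this is a Penning trap \cite{Brown1986} tuned to be isotropic in the Larmor frame. Its axial frequency is $\omega_{\rm c}/\sqrt6$, where $\omega_{\rm c}=2\omega_{\rm L}$. In this trap a vortex of any shape, orientation and trajectory precesses at the Larmor frequency and keeps its charge exactly.

One might suspect that the need for a uniform field comes from our definition of $\bm\Lambda$. It can, however, be deduced from the probability density $w=|f|^2$ alone. In the centre of mass frame, a kick leaves the initial density, current and momentum flux unchanged, and alters the force density by $ew\,\Delta\bm V\times(\bm B-\langle\bm B\rangle)$. By the continuity equation, the kicked and unkicked densities in their own frames then differ by
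\begin{equation}
\frac{e}{2m}(t-t_0)^2\,\Delta\bm V\cdot\bm G+O\big((t-t_0)^3\big),\qquad
\bm G=\nabla'\times[w(\bm B-\langle\bm B\rangle)] .
\end{equation}
If all four densities stay round about a common axis $\bm n(t)$, the Cartesian components of $\bm G$ are round. In the identity $\nabla'\cdot\bm G=\cos\phi\,\partial_\rho G_x+\sin\phi\,\partial_\rho G_y+\partial_zG_z=0$, each term must then vanish separately, and decay at infinity gives $\bm G=0$. Thus $w(\bm B-\langle\bm B\rangle)=\nabla'\gamma$ for a rapidly decreasing function $\gamma$, and
\begin{equation}
\int w\,|\bm B-\langle\bm B\rangle|^2\,\dd^3r'=-\int\gamma\,\nabla\cdot\bm B\,\dd^3r'=0 .
\end{equation}
The field is again uniform wherever the electron can be found. This argument also covers $\ell=0$.

\section{Exchange of angular momentum in a field gradient}
\label{sec:gradient}

We have seen that every non-uniform field couples the rotations, although by \eqref{bound} a weak coupling has little effect at first. We now follow the coupling until its effect is large. In this section $\hbar=m=|e|=1$ and the field at the origin is $\hat{\bm z}$. Time is then measured in units of $1/\omega_{\rm c}$, and length in units of $\sqrt{\hbar/|eB|}$.

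Let $\bm B=\bm\beta(\varepsilon\bm r)$, where $\bm\beta$ is any divergence-free field that is bounded together with its derivatives, with $\bm\beta(0)=\hat{\bm z}$ and $\nabla_\perp\beta_z(0)=\hat{\bm x}$. We allow two situations. In the first, $\bm\beta=\beta_z(x,y)\hat{\bm z}$, and the free motion along $z$ separates. In the second, $\bm\beta$ is general, and may be a vacuum field around the origin. The electron is then held near $z=0$ by a potential $\nu^2z^2/2$, where $\nu>0$ avoids the resonant values $\frac12$, $1$ and $2$.

For $\varepsilon=0$ the natural variables are
\begin{equation}
a=\frac{\pi_x-\ii\pi_y}{\sqrt2},\qquad N=a^\dagger a,\qquad X=x-\pi_y,\qquad Y=y+\pi_x .
\end{equation}
Here $[a,a^\dagger]=1$ and $[X,Y]=\ii$, and the guiding centre coordinates $X$, $Y$ commute with $a$. Substituting in \eqref{parts}, and referring the cyclotron part to the centre of the orbit $(\langle X\rangle,\langle Y\rangle)$, we find
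\begin{align}
L_z^{\rm cyclo}&=2|\langle a\rangle|^2,\label{Lcyc}\\
L_z^{\rm can}&=\langle N\rangle+\tfrac12-|\langle a\rangle|^2-\tfrac12(\Var X+\Var Y),\label{Lcan}\\
L_z^{\rm dia}&=\langle N\rangle+\tfrac12-|\langle a\rangle|^2+\tfrac12(\Var X+\Var Y)+C,\label{Ldia}
\end{align}
where $C=\Cov(X,\pi_y)-\Cov(Y,\pi_x)$.

The gradient acts on the slow time scale $\tau=\varepsilon t$, through the averaged Hamiltonian
\begin{equation}
K=(N+\tfrac12)X .
\end{equation}
This is the magnetic moment energy of classical and quantum guiding centre theory \cite{Northrop1963,Maraner1996}. Rigorous long-time results for planar coherent states are given in \cite{Boil2021}. We need control of unbounded observables, and we establish it in appendix~\ref{app:long}. The result is that, on any fixed interval of $\tau$, the exact centre of mass and angular momenta are reproduced to within $O(\varepsilon)$ by evaluating them with the operators
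\begin{equation}
a(t)=\ee^{-\ii t}\ee^{-\ii\tau X}a,\qquad Y(t)=Y-\tau(N+\tfrac12),
\label{heis}
\end{equation}
while $N$ and $X$ stay constant.

As in \cite{Greenshields2015}, we start from a Landau state with radial number $n$ and charge $\ell$, multiplied by $\ee^{\ii px}$ and by an envelope in $z$. In our units $|p|$ is the radius of the orbit and $p^2$ its angular momentum. The Landau state is a product of number states $|n_+\rangle$ for the oscillator $a$ and $|n_-\rangle$ for the oscillator $(X+\ii Y)/\sqrt2$, where
\begin{equation}
n_\pm=n+\tfrac12(|\ell|\pm\ell).
\end{equation}
The kick displaces $a$ by $p/\sqrt2$ and $Y$ by $p$. It follows that $\langle N\rangle=n_++p^2/2$ and $\Var N=p^2(n_++\frac12)$, and that the symmetrized covariance of $N$ and $a$ is $p(n_++\frac12)/\sqrt2$. The distribution of $X$ is that of a number state, whose characteristic function is \cite{Cahill1969}
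\begin{equation}
D(\tau)=\langle\ee^{-\ii\tau X}\rangle=\ee^{-\tau^2/4}\,\mathcal L_{n_-}(\tau^2/2),
\end{equation}
with $\mathcal L_j$ a Laguerre polynomial. The symmetrized covariance of $Y$ with any function of $X$ is zero, because Hermite functions are real. Equation \eqref{heis} therefore gives
\begin{align}
\langle a(t)\rangle&=\frac{pD}{\sqrt2}\,\ee^{-\ii t},&
\Var Y(t)&=n_-+\tfrac12+p^2\tau^2(n_++\tfrac12),\nonumber\\
\Cov(X,a(t))&=\frac{\ii pD'}{\sqrt2}\,\ee^{-\ii t},&
\Cov(Y(t),a(t))&=-\frac{p\tau D}{\sqrt2}(n_++\tfrac12)\,\ee^{-\ii t},
\end{align}
where $D'=\dd D/\dd\tau$. With errors $O(\varepsilon)$, the centre of mass follows the trajectory
\begin{equation}
\bm R_\perp=pD\,(\hat{\bm x}\sin t-\hat{\bm y}\cos t)+\left[p-\tau\left(n_++\tfrac12+\tfrac12p^2\right)\right]\hat{\bm y},
\label{traj}
\end{equation}
and the three angular momenta are
\begin{align}
L_z^{\rm cyclo}&=p^2D^2,\label{res1}\\
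L_z^{\rm can}&=\ell+\frac{p^2}2\left[1-D^2-(n_++\tfrac12)\tau^2\right],\label{res2}\\
L_z^{\rm dia}&=2n+|\ell|+1+\frac{p^2}2\left[1-D^2+(n_++\tfrac12)\tau^2\right]\nonumber\\
&\quad+p\left[(n_++\tfrac12)\tau D-D'\right]\cos t .\label{res3}
\end{align}
At $\tau=0$ these reduce to the values found in \cite{Greenshields2015}.

Two processes can be identified. Parts of the packet with different $X$ circle at different rates, so the orbit of the centre of mass shrinks, and the angular momentum it loses is shared equally by the other two terms. In addition, different Landau levels drift at different speeds. This stretches the packet and moves angular momentum from the canonical to the diamagnetic term. The sum of the three, averaged over a cyclotron period, stays constant.

For small $\tau$, \eqref{res2} gives $L_z^{\rm can}\approx\ell(1-p^2\tau^2/2)$. This is all that is obtained if $K$ is expanded to second order about the classical orbit. The full expression behaves differently: for $p\ne0$ it eventually decreases without bound whatever the sign of $\ell$, and also for $\ell=0$. Weakening the gradient delays the exchange but does not reduce it. The trajectory, which is independent of $\ell$ in a uniform field, now reveals the vortex, since $\mathcal L_{n_-}$ has $n_-$ simple positive zeros. For $n=0$, the radius $|pD|$ decays as a Gaussian if $\ell\geq0$, whereas it collapses and revives exactly $|\ell|$ times if $\ell<0$.

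For a sense of scale, take the example of \cite{Greenshields2015}, with $B=1\,$T and $p^2=2.6$, and add a gradient of $1\,$T/mm. Then $\varepsilon=2.6\times10^{-5}$, and $\tau=1$ corresponds to $0.22\,\mu$s, or about 6000 orbits. By this time \eqref{res2} has taken a vortex with $n=0$ and $\ell=1$ to $L_z^{\rm can}\approx-0.4\hbar$. The effect is thus negligible in one pass through a lens, but important for a stored electron.

\section{Relativistic cyclotron orbits}
\label{sec:dirac}

Until now a uniform field has been enough to protect an aligned vortex. This relies on the equal spacing of the Landau levels, which is lost for a Dirac electron. Relativistic deformation of vortex packets has been calculated in \cite{Lin2026,Liu2026}, and the damping of a centroid by a spread of frequencies is well known for accelerator beams \cite{Meller1987}. Here we find the resulting transfer of angular momentum exactly.

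Consider any normalizable positive-energy solution of the Dirac equation in a uniform field $B\hat{\bm z}$, with $B>0$ and with finite second moments of $\bm r$ and $\bm\pi$. We keep the definitions \eqref{parts}, using the Dirac position operator and writing $\langle\bm\pi\rangle$ for $m\bm V$. Equations \eqref{Lcyc}--\eqref{Ldia} then hold unchanged, in units of $\hbar$. The state evolves with the positive square root of the squared Dirac Hamiltonian \cite{Thaller1992},
\begin{equation}
E_{N\Sigma}(p_z)=\sqrt{m^2c^4+c^2p_z^2+c^2\hbar|e|B\,(2N+1+\Sigma)},
\end{equation}
where $\Sigma$ is the spin matrix along $z$, with eigenvalues $\pm1$. This operator commutes with $N$, $X$ and $Y$, so $\langle N\rangle$, $\Var X$ and $\Var Y$ are constant. Hence at all times
\begin{equation}
L_z^{\rm can}+\tfrac12L_z^{\rm cyclo}=\text{constant}.
\label{balance}
\end{equation}

For $O=1$, $X$ or $Y$, an expansion in Landau levels gives
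\begin{equation}
\langle Oa\rangle(t)=\sum_{j,\Sigma}\int c_{j\Sigma}(p_z)\,\exp\left[-\frac{\ii t}{\hbar}(E_{j+1,\Sigma}-E_{j\Sigma})\right]\dd p_z ,
\end{equation}
with $\sum\int|c_{j\Sigma}|\,\dd p_z\le\|O\Psi\|\,\|a\Psi\|$ by the Cauchy--Schwarz inequality. The level spacing equals $2c^2\hbar|e|B/(E_{j+1,\Sigma}+E_{j\Sigma})$. Its derivative is non-zero for $p_z\neq0$, so it can serve as the integration variable on each half-line. Every integral then tends to zero by the Riemann--Lebesgue lemma, and the sum does so by dominated convergence. Both $\langle a\rangle$ and $C$ therefore vanish as $t\to\infty$, and
\begin{align}
L_z^{\rm cyclo}(t)&\to0,\nonumber\\
L_z^{\rm can}(t)&\to L_z^{\rm can}(0)+\tfrac12L_z^{\rm cyclo}(0),\label{limit}\\
L_z^{\rm dia}(t)&\to L_z^{\rm dia}(0)+\tfrac12L_z^{\rm cyclo}(0)-\hbar C(0).\nonumber
\end{align}
The constant $C(0)$ is zero whenever the guiding centre is uncorrelated with the other variables, as it is for the positive-energy part of a kicked Landau state. The cyclotron angular momentum is then divided equally between the two internal rotations. The fraction $\frac12$ is independent of the field, the energy and the vortex charge, although the transfer becomes arbitrarily slow in the non-relativistic limit. Radiation is not included in this calculation.

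\section{Summary and outlook}

The division of an electron's orbital angular momentum into cyclotron, canonical and diamagnetic parts can be made in any electromagnetic field. We have shown that the canonical part along an axis is conserved for all states precisely when the magnetic field is uniform, the axis undergoes Larmor precession, and the electric potential has the form \eqref{family}. In other fields a vortex is still protected to second order in the accumulated torque. Over long times, however, the exchange can be large. It is given by \eqref{res1}--\eqref{res3} for a weak gradient, and by \eqref{limit} for a Dirac electron in a uniform field.

Since $\wL$ in \eqref{penning} may depend on time, a magnetic field accompanied by this quadrupole could steer a vortex axis into any direction with no loss of purity. Equation \eqref{traj} suggests that the charge of a vortex could be read from the motion of its centre of mass alone.

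Our long-time solution does not cover an electron that spreads freely along curved field lines, nor the resonant values of $\nu$, at which the axial motion can take part in the exchange. We have also omitted spin in non-uniform fields, where it would add a fourth angular momentum to the balance.

\appendix

\section{Schr\"odinger equation in the centre of mass frame}
\label{app:frame}

In this appendix, fields inside integrals are evaluated at $\bm R+s\bm r'$, and $s$ runs from $0$ to $1$. We use the identity
\begin{equation}
r'_j\,\partial_iA_j=\frac{\dd A_i}{\dd s}+(\bm r'\times\bm B)_i .
\end{equation}
Differentiating $\chi$ with respect to $\bm r$ gives
\begin{equation}
\nabla\chi=\int\left[\frac{\dd(s\bm A)}{\dd s}+s\,\bm r'\times\bm B\right]\dd s=\bm A(\bm r)+\frac me\bm u ,
\end{equation}
which is \eqref{chi}. At fixed $\bm r$, the point $\bm R+s\bm r'$ moves with velocity $(1-s)\bm V$. The same identity and an integration by parts then give
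\begin{equation}
\partial_t\chi=-\bm V\cdot\bm A(\bm R)+\int\left[(1-s)\,\bm V\cdot(\bm r'\times\bm B)+\bm r'\cdot\partial_t\bm A\right]\dd s .
\label{dtchi}
\end{equation}

We now insert \eqref{f} into the Schr\"odinger equation and use \eqref{pi}. The term $\bm V\cdot\bm p'$ appears on both sides and cancels. Dropping terms that depend only on time, we are left with \eqref{Hprime}, where
\begin{equation}
W=\dot{\bm P}\cdot\bm r'+m\bm V\cdot\bm u+e\Phi(\bm r)+e\,\partial_t\chi .
\end{equation}
Here $m\bm V\cdot\bm u=e\int s\,\bm V\cdot(\bm r'\times\bm B)\,\dd s$, which turns the weight $1-s$ in \eqref{dtchi} into $1$. Writing $\Phi(\bm r)=\Phi(\bm R)+\int\bm r'\cdot\nabla\Phi\,\dd s$ and $\bm E=-\nabla\Phi-\partial_t\bm A$ then gives \eqref{W}.

\section{Long-time solution in a weak gradient}
\label{app:long}

Here we justify \eqref{heis} for any Schwartz initial state $\Psi_0$ and for $0\le t\le\tau_{\max}/\varepsilon$, using a two-scale expansion. Constants may depend on $\Psi_0$, $\bm\beta$, $\nu$ and $\tau_{\max}$, but not on $\varepsilon$. We treat the confined electron. The proof for $\bm\beta=\beta_z(x,y)\hat{\bm z}$ is the same with $z$ omitted.

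We work in the gauge $\bm A=-\bm r\times\int_0^1s\,\bm\beta(\varepsilon s\bm r)\,\dd s$. Taylor's theorem gives $\bm A=\bm A_0+\varepsilon\bm A_1+\varepsilon^2\bm A_2+\bm A_{\rm rem}$, where the $\bm A_j$ are polynomials, and $\bm A_{\rm rem}$ and its derivatives are $O(\varepsilon^3(1+r)^4)$. Correspondingly $H=H_0+\varepsilon H_1+\varepsilon^2H_2+\dots$, where the $H_j$ are polynomials in position and momentum. With $\bm\pi_0=-\ii\nabla+\bm A_0$, the first two are
\begin{equation}
H_0=N+\tfrac12+\tfrac12(p_z^2+\nu^2z^2),\qquad H_1=\tfrac12(\bm\pi_0\cdot\bm A_1+\bm A_1\cdot\bm\pi_0).
\end{equation}
The operators $H_j(t)=\ee^{\ii H_0t}H_j\ee^{-\ii H_0t}$ are finite trigonometric sums in $t$. We denote the constant term of such a sum by an overbar.

Since $H_0$ is quadratic, the Weyl symbol of $H_1(t)$ is exactly $\bm v\cdot\bm A_1$ evaluated along the unperturbed classical motion \cite{Folland1989}. This cubic polynomial contains the frequencies $j+k\nu$ with $|j|+|k|\le3$. For the allowed $\nu$ these vanish only when $j=k=0$, so we may average over the cyclotron and axial phases independently. The term $v_zA_{1z}$ averages to zero over the axial phase. By Stokes' theorem, the cyclotron average of $\bm v_\perp\cdot\bm A_1$ is $1/(2\pi)$ times the flux of the linear field $\nabla\times\bm A_1$ through the orbit. It therefore equals $\frac12v_\perp^2[X+z\,\partial_z\beta_z(0)]$. The axial average removes the second term, leaving $\overline{H_1}=K$.

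We look for an approximate solution
\begin{equation}
\Psi_{\rm app}=\ee^{-\ii H_0t}\left(\psi_0+\varepsilon\psi_1+\varepsilon^2\psi_2\right),
\end{equation}
where each $\psi_j(t,\tau)$ is a finite trigonometric sum in $t$, and
\begin{align}
\ii\partial_t\psi_0&=0,\nonumber\\
\ii\partial_t\psi_1&=[H_1(t)-\ii\partial_\tau]\psi_0,\label{hier}\\
\ii\partial_t\psi_2&=[H_1(t)-\ii\partial_\tau]\psi_1+H_2(t)\psi_0 .\nonumber
\end{align}
Take $\psi_0=\ee^{-\ii\tau K}\Psi_0$. The right-hand side of the second equation then has no constant term, so $\psi_1=\tilde\psi_1+\zeta(\tau)$, where $\tilde\psi_1$ is the solution without a constant term. The right-hand side of the third has no constant term provided that
\begin{equation}
\ii\partial_\tau\zeta=K\zeta+\overline{H_1\tilde\psi_1}+\overline{H_2}\,\psi_0 .
\end{equation}
We solve this by Duhamel's formula with $\zeta(0)=-\tilde\psi_1(0,0)$, and choose $\psi_2$ to vanish at $t=0$. Then $\Psi_{\rm app}(0)=\Psi_0$.

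In the representation where $N$ and $X$ are diagonal, $\ee^{-\ii\tau K}$ multiplies by a phase whose derivatives grow polynomially. It therefore preserves the Schwartz class, smoothly in $\tau$. The operator $\ee^{-\ii H_0t}$ preserves this class uniformly in $t$, because its classical flow is bounded. All Schwartz seminorms of $\Psi_{\rm app}$ are thus bounded independently of $\varepsilon$. By \eqref{hier} and the estimate of $\bm A_{\rm rem}$, the residual $q=(\ii\partial_t-H)\Psi_{\rm app}$ satisfies
\begin{equation}
\|q\|+\|\bm rq\|+\|\bm\pi q\|=O(\varepsilon^3).
\end{equation}

The exact evolution conserves both $\|\psi\|$ and the energy norm, defined by $\|\psi\|_H^2=\|\bm\pi\psi\|^2+\nu^2\|z\psi\|^2$. From $\dd\|\bm r\psi\|^2/\dd t=2\,{\rm Re}\langle\bm r\psi,\bm\pi\psi\rangle$ we also have
\begin{equation}
\|\bm r\,\ee^{-\ii Ht}\psi\|\le\|\bm r\psi\|+|t|\,\|\psi\|_H .
\end{equation}
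The error is $\eta=\Psi-\Psi_{\rm app}=\ii\int_0^t\ee^{-\ii H(t-t')}q(t')\,\dd t'$. For $t\le\tau_{\max}/\varepsilon$ it follows that
\begin{equation}
\|\eta\|+\|\bm\pi\eta\|=O(\varepsilon^2),\qquad\|\bm r\eta\|=O(\varepsilon).
\end{equation}

The centre of mass and the terms of \eqref{pat} are built from inner products among $\Psi$, $\bm r\Psi$ and $\bm\pi\Psi$, in some cases weighted by the bounded function $\bm\Omega$. They therefore change by $O(\varepsilon)$ when $\Psi$ is replaced by $\Psi_{\rm app}$. Since all moments of $\Psi_{\rm app}$ are bounded, we may then replace $\bm\pi$ by $\bm\pi_0$, $\bm\Omega$ by $\hat{\bm z}/2$, and $\Psi_{\rm app}$ by $\ee^{-\ii H_0t}\ee^{-\ii\tau K}\Psi_0$, each with a further error $O(\varepsilon)$. The Heisenberg operators for this last evolution are \eqref{heis}.

\end{document}
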